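\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{The Optimal Rate of Prophet Inequalities with Overbooking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A gambler inspects independent nonnegative random values one at a time, may accept $k$ of them, and is paid the best accepted value. The fraction of the expected maximum that must be lost in this problem, studied since Assaf and Samuel-Cahn (2000), was known to lie between $e^{-O(k\log k)}$ and $e^{-k/e+o(k)}$. We determine it up to a constant factor: it is
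\[
\Theta\big(k^{-3/(2e)}\,e^{-k/e}\big).
\]
The rate is attained by $k$ thresholds fixed in advance, under any arrival order, and cannot be improved even when the order is known. We also treat the general problem in which the gambler is paid the $\ell<k$ best accepted values and has either the distributions or $s$ samples from each. For all $\ell$, $k$ and $s$ we find the optimal loss up to a polynomial factor. For $\ell=1$ and one sample it is $e^{-\gamma_1k+O(\log k)}$, with $\gamma_1\approx0.2037$, and no fixed number of samples reaches the exponent $1/e$.
\end{abstract}

\section{Introduction}

In the prophet inequality problem, a gambler sees independent nonnegative random variables $X_1,\dots,X_n$ in sequence and keeps one of them, deciding on each as it arrives. The gambler can always earn half of $\EE(\max_iX_i)$, and no larger fraction can be guaranteed \citep{KS77,SC84}. Half remains achievable with just one sample from each distribution \citep{RWW20}.

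\citet{ASC00} asked how this fraction grows when the gambler may accept $k$ values and is paid the best of them. The problem is also known as \emph{Top-1-of-$k$}. \citet{EFN18} generalized it to the \emph{$\ell$-out-of-$k$} problem, in which the $\ell$ best accepted values are paid. It describes a seller who overbooks $\ell$ seats, or a firm that may withdraw $k-\ell$ of its offers. We consider two information models.

\begin{description}
\item[Known distributions ($s=\infty$)] The gambler is given the law of every $X_i$.
\item[Samples ($s<\infty$)] The gambler is given only $s$ independent draws from each law.
\end{description}

The competitive ratio tends to one as $k$ grows, so the quantity of interest is the \emph{loss}, which is one minus the ratio. The following classical example shows where the loss comes from.

\begin{example}
Let $\ell=1$ and $k=2$. Let $X_1=1$, let $X_2$ be uniform on $\{0,2\}$, and let $X_3$ equal $1/\delta$ with probability $\delta$ and $0$ otherwise. As $\delta\to0$, the prophet's value tends to $5/2$. A gambler who rejects $X_1$ collects $1+1$ from the other two variables. A gambler who accepts $X_1$ and then sees $X_2=2$ gets $2$ by accepting it, and $1+1$ by saving the last choice for $X_3$. The ratio is therefore $4/5$ in the limit. A rejection is costly if nothing better follows, and an acceptance is costly if too many better values follow.
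\end{example}

For $\ell=1$ and known distributions, a loss of $e^{-k/e+o(k)}$ is achievable \citep{HHL24}. To our knowledge, the best impossibility for large $k$ is a loss of $1/(2k+2)!$ \citep{EFN18}. It was thus open whether the optimal loss is exponential in $k$ or decays like $k^{-\Theta(k)}$.

\subsection{Results and technical contributions}

Our algorithm for the sample model draws on the analysis of residual prophet inequalities by \citet{CPPZ25}. They use several order statistics of a sample as thresholds and show, by deferred decisions, that each threshold collects a different range of values. They then blend the thresholds so that every value receives the same coefficient. Their gambler has one choice, so the blend is a lottery. With $k$ choices and known distributions, we can use $k$ thresholds in a single run, and their spacing achieves a similar balance.

\paragraph{Main result [Lower bound on competitive ratio]} For $\ell=1$ and known distributions, we give an algorithm with loss $O(k^{-3/(2e)}e^{-k/e})$ (Theorem~\ref{thm:alg}). It raises its threshold by one step after each acceptance. Each threshold turns out to be responsible for exactly one band of values, and we choose the step so that no band loses more than the stated amount.

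\paragraph{Tightness [Upper bound on competitive ratio]} Every algorithm has loss $\Omega(k^{-3/(2e)}e^{-k/e})$ (Theorem~\ref{thm:hard}). This is the principal new bound. The hard instance is an increasing Poisson stream. Among $k+1$ arrivals the gambler must reject one, and we charge this rejection to the event that the stream ends there. To avoid losing a polynomial factor, we average over a polytope of arrival patterns and place most of the growth in value at the two ends of the stream.

\paragraph{Additional result [Samples and general $\ell$]} For all $\ell<k$ and $s$, the optimal loss is $e^{-\Gamma_s(\ell,k)}$ up to a polynomial factor, where $\Gamma_s$ is explicit (Theorem~\ref{thm:samples}). The algorithm uses one order statistic of the samples and is analyzed by deferred decisions. The impossibility covers all algorithms, including those that use the numerical values of the samples. For $\ell=1$ and fixed $s$, the loss is $e^{-\gamma_sk+O(\log k)}$, where
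\begin{equation}\label{eq:gamma}
\gamma_s=\kappa_s\ln(1+1/s),\qquad (1+\kappa_s)\ln(1+\kappa_s)-\kappa_s\ln\kappa_s=\ln(s+1).
\end{equation}
Here $\gamma_1\approx0.2037$, $\gamma_2\approx0.260$, and $\gamma_s<1/e$ for every $s$. One sample is as good as the distributions when $k=1$, but it is exponentially worse when $k$ is large.

\subsection{Related Literature}

\citet{ASC00} proved the ratio $k/(k+1)$. \citet{AGS02} improved it to $1/g_k$, for recursively defined constants $g_2=1+e^{-1}$, $g_3=1+e^{1-e}$, $g_4\approx1.0979$, and so on. \citet{EFN18} obtained the loss $\ell e^{-\Theta((k-\ell)^2/k)}$ from a single sample. Their single-sample impossibility is exponential in $k$, with a different constant in the exponent. \citet{Harb25} introduced the sharding of variables into Poisson processes, which we use in Section~\ref{sec:alg}, and showed that the optimal ratio for $k=2$ lies between about $0.78$ and $0.7943$. \citet{HHL24} obtained the exponent $1/e$ with a single threshold. Their matching impossibility is for an oracle model, which they show is not equivalent to the present one for expected rewards.

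Thresholds that depend on the number of remaining choices are classical when the goal is to catch the maximum \citep{GM66,MA16}. Impossibility results for that goal do not transfer directly to ours, since missing the maximum may cost very little value. The deferred-decision argument is due to \citet{RWW20}, and sample order statistics were used as thresholds for multiple choices by \citet{AKW14} and \citet{EFN18}. Recent work shows that one sample gives the optimal ratio $1/2$ for matroids \citep{ABHHMS26}.

The factor $3/2$ in our rate is the logarithmic correction familiar from branching processes \citep{Bra78}, and our use of a straight barrier follows \citet{Rob13}. Let $B_k$ be the first birth time in generation $k$ of a tree whose individuals reproduce at Poisson rate one. \citet{ABF13} show that $\EE(B_k)=k/e+\frac{3}{2e}\ln k+O(1)$. The three values of $g_k$ above agree with $1+e^{-\EE(B_{k-1})}$, so the guarantee of \citet{AGS02} may well have the same order as Theorem~\ref{thm:alg}. We neither prove nor use this. Theorem~\ref{thm:alg} makes the rate explicit and attains it with thresholds that ignore the order.

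\section{Model}

An instance is a sequence $X_1,\dots,X_n$ of independent nonnegative random variables with finite means. The gambler observes them one at a time and accepts at most $k$, each immediately and irrevocably. We write $\ALG$ for the sum of the $\ell$ largest accepted values and $\OPT$ for the sum of the $\ell$ largest values overall. Missing terms count as zero.

For $s\in\{1,2,\dots,\infty\}$, let $\varepsilon_s(\ell,k)$ be the infimum of all $\varepsilon$ such that, for every $n$, some randomized algorithm in information model $s$ satisfies $\EE(\ALG)\ge(1-\varepsilon)\EE(\OPT)$ on all instances. Our algorithms work even if the order is chosen after all values and samples are drawn. Our impossibility results hold for a fixed, known order.

The letters $c$ and $C$ denote positive absolute constants that may change from line to line.

\section{Lower bound on competitive ratio}\label{sec:alg}

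In this section $\ell=1$ and the distributions are known.

\begin{theorem}\label{thm:alg}
For every $k\ge1$, we have $\varepsilon_\infty(1,k)\le C\,k^{-3/(2e)}e^{-k/e}$.
\end{theorem}

We measure values on a scale that plays the role of the rank in a sample. Give each $X_i$ an independent tag $U_i$, uniform on $[0,1]$, and order the pairs $(X_i,U_i)$ lexicographically. The largest pair has no atoms, and its distribution function is
\[
G(x,u)=\prod_{j=1}^n\big(\PP(X_j<x)+u\,\PP(X_j=x)\big).
\]
The \emph{level} of $X_i$ is $L_i=-\ln G(X_i,U_i)\in[0,\infty]$. Low levels correspond to high values. The levels are independent, and $\min_iL_i$ is exponential with mean one.

A single threshold at level $y$ has two ways to fail. No value may pass it, which has probability $e^{-y}$. Alternatively, $k$ values may pass it before the maximum does, which can have probability about $e^{-y}y^k/k!$. These balance at $y=k/e+\frac1{2e}\ln k+O(1)$. The first failure matters for the lowest values and the second for the highest, while the values in between have slack. The next algorithm uses this slack.

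\begin{definition}
The \emph{staircase with step $b$} proceeds as follows. When $r\ge1$ choices remain, it accepts the current variable if and only if its level is less than $rb$. We denote by $L^*$ the lowest accepted level, with $L^*=\infty$ if nothing is accepted.
\end{definition}

For $m\ge0$, let $\beta_m$ be the probability that a Poisson process of rate one has at least $h$ points in $(0,hb)$ for every $h=1,\dots,m$. In particular, $\beta_0=1$. The first proposition gives the coefficient lost in each band of levels, and the second estimates it.

\begin{proposition}\label{prop:band}
Let $t>0$ and $r=\min\{\lfloor t/b\rfloor,k\}$. Under any arrival order,
\[
\PP\big(\min_iL_i\le t<L^*\big)\le(1-e^{-t})\,e^{-rb}\beta_{k-r}.
\]
\end{proposition}

\begin{proposition}\label{prop:beta}
If $b\le2/3$, then $\beta_m\le C\,e^{-mb}(eb)^m(m+1)^{-3/2}$ for all $m\ge0$.
\end{proposition}

The step that balances the bands is $b_k=e^{-1}k^{3/(2k)}$. It lies in $[1/e,2/3]$ and satisfies
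\begin{equation}\label{eq:b}
kb_k=\frac ke+\frac3{2e}\ln k+O(1),\qquad (eb_k)^m\le(m+1)^{3/2}\quad\text{for }0\le m\le k.
\end{equation}
The inequality holds because $k^{m/k}\le1+(k-1)m/k$, by convexity.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Take $b=b_k$. With $m=k-r$, Proposition~\ref{prop:beta} and \eqref{eq:b} give
\[
e^{-rb}\beta_{k-r}\le Ce^{-kb}(eb)^m(m+1)^{-3/2}\le Ce^{-kb}=:\varepsilon
\]
for every $r$. By Proposition~\ref{prop:band}, $\PP(L^*\le t)\ge(1-\varepsilon)\PP(\min_iL_i\le t)$ for all $t$.

Let $v(t)=\inf\{x\ge0:\PP(\max_iX_i\le x)\ge e^{-t}\}$. This function is nonnegative and nonincreasing, and $v(\min_iL_i)$ has the law of $\max_iX_i$. Moreover $X_i\ge v(L_i)$, since $G(x,u)\le\PP(\max_jX_j\le x)$. Hence
\[
\EE(\ALG)\ge\EE\big(v(L^*)\big)\ge(1-\varepsilon)\,\EE(\OPT).
\]
By \eqref{eq:b}, $\varepsilon$ has the stated order.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:band}}

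Let $H_i(t)=-\ln\PP(L_i>t)$. These functions are nondecreasing and sum to $t$, so they are continuous and vanish at zero. We may therefore realize $L_i$ as the first point of a Poisson process with mean function $H_i$, independently over $i$, with $L_i=\infty$ if there is no point. The union $\Pi$ of these processes has rate one and contains every finite $L_i$.

Suppose that $\min_iL_i\le t<L^*$, and let $r'$ be the number of choices unused at the end. The variable of lowest level was rejected while at least $r'$ choices remained, so $t\ge\min_iL_i\ge r'b$. If $r'<k$, the last acceptance took place with $r'+1$ choices left, so $t<L^*<(r'+1)b$. Whether or not $r'<k$, it follows that $r'=r$.

For $h=1,\dots,k-r$, the variables accepted with $r+1,\dots,r+h$ choices left all have levels in $(t,(r+h)b)$. Thus the following three events hold:
\begin{enumerate}
\item $\Pi$ has no point in $(0,rb)$;
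\item $\Pi$ has a point in $[rb,t]$;
\item $\Pi$ has at least $h$ points in $(t,(r+h)b)$ for each $h=1,\dots,k-r$.
\end{enumerate}
They do not involve the arrival order. They concern disjoint intervals, so they are independent. Their probabilities are at most $e^{-rb}$, $1-e^{-t}$ and $\beta_{k-r}$, respectively. \qed

\subsection{Proof of Proposition~\ref{prop:beta}}

We need a classical volume formula (see, e.g., \citealp{PS02}), which is also used in Section~\ref{sec:hard}. For $y\ge0$, let
\[
P_m(y)=\{0<t_1<\dots<t_m:\ t_h<y+h-1\text{ for all }h\},
\]
and let $A_m(y)$ be its volume, with $A_0=1$. Write $P_m=P_m(1)$ and $a_m=A_m(1)$.

\begin{lemma}\label{lem:vol}
For $m\ge1$, we have $A_m(y)=y(y+m)^{m-1}/m!$. For $m\ge0$ and $y\ge1$,
\[
e^m(m+1)^{-3/2}\le a_m\le2e^m(m+1)^{-3/2},\qquad A_m(y)\le y\,e^{y-1}a_m.
\]
\end{lemma}

\begin{proof}
Integrating over $t_1$ gives $A_m(y)=\int_0^yA_{m-1}(w+1)\,\mathrm dw$, and the formula follows by induction. The bounds on $a_m=(m+1)^m/(m+1)!$ follow from Stirling's inequalities $\sqrt{2\pi}\le h!\,e^hh^{-h-1/2}\le e$. For $m\ge1$, the last bound follows from $A_m(y)/a_m=y\big(1+\frac{y-1}{m+1}\big)^{m-1}$. For $m=0$ it is immediate.
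\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:beta}]
Since $b<1$, there is almost surely a first $h$ for which $(0,hb)$ contains fewer than $h$ points. It equals $j+1$ exactly when $(0,(j+1)b)$ contains $j$ points and these, divided by $b$, form an element of $P_j$. Therefore
\[
\beta_m=\sum_{j\ge m}e^{-(j+1)b}\,b^ja_j\le2(m+1)^{-3/2}\sum_{j\ge m}\big(be^{1-b}\big)^j.
\]
The ratio of this geometric series is at most $\frac23e^{1/3}<1$.
\end{proof}

\section{Upper bound on competitive ratio}\label{sec:hard}

We now show that Theorem~\ref{thm:alg} is tight up to the constant.

\begin{theorem}\label{thm:hard}
For every $k\ge1$, we have $\varepsilon_\infty(1,k)\ge c\,k^{-3/(2e)}e^{-k/e}$.
\end{theorem}

A \emph{Poisson instance} is a Poisson process of values in a bounded interval $(0,V)$, with bounded intensity, whose points are revealed in increasing order. In the sample model, the gambler first sees $s$ independent copies of the process. Such instances are limits of ordinary ones. We state this for general $\ell$ and $s$, for use in Section~\ref{sec:samples}.

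\begin{lemma}\label{lem:discrete}
Let $\mathcal F$ be a finite family of Poisson instances on $(0,V)$, with a single member if $s=\infty$. If every gambler has $\EE(\OPT-\ALG)\ge\eta$ on some member of $\mathcal F$, then $\varepsilon_s(\ell,k)\ge\eta/(\ell V)$.
\end{lemma}

\begin{proof}
Cut $(0,V)$ into $n$ equal cells. Let $X_i$ be the left endpoint of cell $i$ if the cell contains a point, and $0$ otherwise. These variables are independent, and their samples can be read from the copies of the process.

An algorithm for these variables defines a Poisson gambler, who accepts the first point of cell $i$ when the algorithm accepts $X_i$ and rejects all other points. This gambler earns at least as much as the algorithm. The two values of $\OPT$ differ by at most $\ell V/n$ unless two points share a cell, which has probability $O(1/n)$. So the algorithm loses at least $\eta-O(1/n)$ on an instance with $\EE(\OPT)\le\ell V$. Let $n\to\infty$.
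\end{proof}

\paragraph{The instance.} Let $N=k+1$ and $b=b_N$. Take a Poisson process of rate $b$ on $(0,N)$, revealed from right to left. A point at position $t$ has value
\[
v(t)=\int_t^N\omega(u)\,\mathrm du,\qquad\omega(u)=\frac1{(1+u)^2}+\frac1{(1+N-u)^2}.
\]
The values increase over time and lie in $(0,2)$.

Label the first $N$ arrivals $t_N>t_{N-1}>\dots>t_1$, and put $t_{N+1}=N$. We will average over the uniform probability measure $\mu$ on $P_N$. For $t\in P_N$ and $1\le r\le N$, define
\[
x_r=r-t_r,\qquad\delta_r=t_{r+1}-t_r,\qquad d_r=\min\{r,N+1-r\}.
\]
Let $K_r(u)$ be the volume of $\{t\in P_{r-1}:t_{r-1}<u\}$, with $K_1=1$. Thus $K_r(t_r)$ measures the ways in which the pattern can continue after $t_r$. We use two lemmas, proved after the theorem.

\begin{lemma}\label{lem:K}
For $0\le x<r$, we have $K_r(r-x)\le C\,e^{r-x}r^{-3/2}(1+x)^2$.
\end{lemma}

\begin{lemma}\label{lem:good}
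There is an absolute constant $D\ge1$ such that, with $\mu$-probability at least $1/2$, every $r$ satisfies
\[
\delta_r\ge\frac1{32d_r^2}\qquad\text{and}\qquad e^{x_r}\ge(d_r/D)^8.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The instance is fixed, so we may assume that the gambler is deterministic. Any $N$ arrivals include a rejected one. Let $\tau$ be the label of the first rejected arrival. The event $\{\tau=r\}$ depends only on $t_r,\dots,t_N$.

The process consists of exactly the points $t_r,\dots,t_N$ with density $e^{-bN}b^{N-r+1}$. If this happens and $\tau=r$, then
\[
\OPT-\ALG=\Delta_r:=v(t_r)-v(t_{r+1}).
\]
These events are disjoint for different $r$. Keeping only the patterns with $t_h<h$ for all $h\ge r$, we obtain
\begin{align}
\EE(\OPT-\ALG)&\ge e^{-bN}\sum_{r=1}^Nb^{N-r+1}\int\mathbf 1_{\{\tau=r\}}\,\Delta_r\,\mathrm dt_r\cdots\mathrm dt_N\notag\\
&=e^{-bN}\,\EE_\mu(Z_\tau),\qquad\text{where }Z_r=\frac{a_Nb^{N-r+1}\Delta_r}{K_r(t_r)}.\label{eq:charge}
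\end{align}
The equality holds because integrating over $t_1,\dots,t_{r-1}$ within $P_N$ produces the factor $K_r(t_r)$.

We next bound $Z_r$ from below for all $r$ at once. By Lemmas~\ref{lem:vol} and~\ref{lem:K}, and since $b\ge1/e$,
\[
\frac{a_Nb^{N-r+1}}{K_r(t_r)}\ge c\,(eb)^{N-r}\Big(\frac rN\Big)^{3/2}\frac{e^{x_r}}{(1+x_r)^2}\ge\frac{c\,e^{x_r}}{(1+x_r)^2}.
\]
The second inequality uses $(eb)^N=N^{3/2}$ and the bound $(eb)^r\le(r+1)^{3/2}$ from \eqref{eq:b}.

For $u\in[t_r,t_{r+1}]$, we have $1+u\le3r$ and $1+N-u\le(N+1-r)(1+x_r)$. Hence
\[
\Delta_r\ge\frac{\delta_r}{9d_r^2(1+x_r)^2}.
\]
On the event of Lemma~\ref{lem:good}, it follows that every $r$ satisfies
\[
Z_r\ge\frac{c\,e^{x_r}}{(1+x_r)^4d_r^4}\ge\frac{c\,e^{x_r/2}}{d_r^4}\ge\frac c{D^4}.
\]
So $\EE_\mu(Z_\tau)\ge c$ for every gambler. By \eqref{eq:charge} and Lemma~\ref{lem:discrete}, $\varepsilon_\infty(1,k)\ge ce^{-Nb_N}$. By \eqref{eq:b}, this has the stated order.
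\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:K}]
For $x<1$, use $K_r\le a_{r-1}$ and Lemma~\ref{lem:vol}. Now let $x\ge1$ and $j=\lceil x^2\rceil$. Take an element of $P_{r-1}$ whose coordinates are below $r-x$, and append an element of $P_j(x)$ shifted by $r-x$. The result lies in $P_{r-1+j}$, so
\[
K_r(r-x)\,A_j(x)\le a_{r-1+j}\le2e^{r-1+j}r^{-3/2}.
\]
Since $x\le j$ and $x^2\le j\le2x^2$, we have
\[
A_j(x)=x\,a_{j-1}\Big(1+\frac xj\Big)^{j-1}\ge x\,e^{j-1}j^{-3/2}\cdot\frac12e^{x-x^2/(2j)}\ge c\,e^{j+x}x^{-2}.
\]
Dividing the first bound by the second proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
\emph{Step 1: the gaps.} We claim that $\mu(\delta_r\le\eta)\le2\eta$. Delete the coordinate $t_{r+1}$ if $r<N$, and the coordinate $t_N$ if $r=N$. The remaining coordinates lie in $P_{N-1}(2)$, whose volume is $2Na_N/(N+1)\le2a_N$. Given them, the condition $\delta_r\le\eta$ confines the deleted coordinate to an interval of length $\eta$. This proves the claim.

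Each integer equals $d_r$ for at most two indices $r$. The first condition of the lemma therefore fails for some $r$ with probability at most $\frac4{32}\sum_{d\ge1}d^{-2}<1/4$.

\emph{Step 2: the distance to the barrier.} Under $\mu$, the density of $x_r$ at $x\in(0,r)$ is
\[
\frac{K_r(r-x)\,A_{N-r}(x+1)}{a_N}\le C(1+x)^3\Big(\frac N{r(N+1-r)}\Big)^{3/2}\le C(1+x)^3d_r^{-3/2},
\]
by Lemmas~\ref{lem:vol} and~\ref{lem:K}. Thus
\[
\mu(x_r\le8\ln d_r)\le C(1+8\ln d_r)^4d_r^{-3/2}.
\]
This bound is summable in $d_r$. Choose $D$ so that its sum over the indices with $d_r>D$ is at most $1/4$ for every $N$. For $d_r\le D$, the second condition holds because $x_r>0$.
\end{proof}

\section{Samples and General $\ell$}\label{sec:samples}

Let $1\le\ell<k$. For $y>0$, define
\[
g_s(t,y)=\frac{(s+1)t}{t+sy},\qquad g_\infty(t,y)=\frac ty,\qquad I_s(u,y)=\int_y^u\ln g_s(t,y)\,\mathrm dt.
\]
The function $I_s(\cdot,y)$ is convex and has its minimum $0$ at $y$. Also,
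\begin{equation}\label{eq:dI}
\partial_yI_s(u,y)=s\ln\frac{(s+1)y}{u+sy}\quad(s<\infty),\qquad\partial_yI_\infty(u,y)=1-\frac uy.
\end{equation}
On $[\ell,k]$, therefore, $I_s(\ell,\cdot)$ increases from zero and $I_s(k,\cdot)$ decreases to zero. Let $y^*$ be the point where they meet, and put
\[
\Gamma_s(\ell,k)=I_s(\ell,y^*)=I_s(k,y^*)=\max_{y\in[\ell,k]}\min\{I_s(\ell,y),I_s(k,y)\}.
\]
For $s=\infty$, this gives $y^*=e^{-1}(k^k/\ell^\ell)^{1/(k-\ell)}$ and $\Gamma_\infty=y^*-\ell-\ell\ln(y^*/\ell)$.

\begin{theorem}\label{thm:samples}
For all $1\le\ell<k$ and all finite $s\ge1$,
\[
\big|\ln\varepsilon_s(\ell,k)+\Gamma_s(\ell,k)\big|\le C\ln(sk),\qquad\big|\ln\varepsilon_\infty(\ell,k)+\Gamma_\infty(\ell,k)\big|\le C\ln k.
\]
\end{theorem}

The theorem follows from the next two lemmas.

\begin{lemma}\label{lem:salg}
For finite $s$, we have $\varepsilon_s(\ell,k)\le(s+1)(k+1)e^{-\Gamma_s(\ell,k)}$. Moreover, $\varepsilon_\infty(\ell,k)\le Ck^3e^{-\Gamma_\infty(\ell,k)}$.
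\end{lemma}

\begin{lemma}\label{lem:shard}
For finite $s$, we have $\varepsilon_s(\ell,k)\ge(sk)^{-C}e^{-\Gamma_s(\ell,k)}$. Moreover, $\varepsilon_\infty(\ell,k)\ge k^{-C}e^{-\Gamma_\infty(\ell,k)}$.
\end{lemma}

To obtain \eqref{eq:gamma}, note that $|I_s(1,y)-I_s(0,y)|\le1+\ln k$ for $y\in[1,k]$. The function $I_s$ is homogeneous of degree one, and $I_s(0,y)=I_s(1,y)$ has the solution $y=\kappa_s/s$, where both sides equal $\gamma_s$. Hence $\Gamma_s(1,k)=\gamma_sk+O(\log k)$ for fixed $s$. Next,
\begin{equation}\label{eq:diff}
I_\infty(u,y)-I_s(u,y)=\int_y^u\ln\frac{t+sy}{(s+1)y}\,\mathrm dt
\end{equation}
is positive for $u\ne y$. The same equation for $s=\infty$, namely $I_\infty(0,y)=I_\infty(1,y)$, has common value $1/e$. It follows that $\gamma_s<1/e$.

For finite $s$, put $p=1/(s+1)$. Both proofs use the identity
\begin{equation}\label{eq:KL}
I_s(u,j/s)=(u+j)\,\mathrm{KL}\Big(\frac u{u+j}\,\Big\|\,p\Big),
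\end{equation}
where $\mathrm{KL}$ is the binary relative entropy. The two sides vanish at $u=j/s$ and have the same derivative in $u$. We also use the following consequence of \eqref{eq:dI}: moving $y$ by at most $1/s$ within $[\ell,k]$ changes $I_s(k,y)$ by at most $\ln k$.

\subsection{Proof of Lemma~\ref{lem:salg}}

If $n\le k$, accept everything. Otherwise, let $s$ be finite and set $j=\lceil sy^*\rceil$, so that $s\ell\le j\le sk$. Use the $j$-th largest of the $sn$ samples as a threshold, and accept the values above it while choices remain. Ties are broken by independent uniform tags.

We defer decisions as in \citet{RWW20} and \citet{CPPZ25}. Draw $s+1$ tagged values from each distribution, and sort all of them as $w_1\ge w_2\ge\cdots$. Only then choose, uniformly and independently for each distribution, which of its draws is the real value. We condition on the draws.

Let $Y_h$ be the number of real values among the first $h$ draws, and suppose that distribution $i$ contributes $h_i$ of these draws. Bernoulli's inequality gives, for $z>0$,
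\[
\EE(z^{Y_h})=\prod_i\big(1+h_ip(z-1)\big)\le\big(1+p(z-1)\big)^h.
\]
So $Y_h$ satisfies both Chernoff bounds of the binomial distribution with parameters $h$ and $p$.

If between $\ell$ and $k$ real values exceed the threshold, then $\ALG=\OPT$ in every arrival order. If fewer than $\ell$ do, then $Y_{j+\ell}\le\ell$. If more than $k$ do, then $Y_{j+k}\ge k$. By \eqref{eq:KL},
\[
\PP(\ALG\ne\OPT)\le e^{-I_s(\ell,j/s)}+e^{-I_s(k,j/s)}\le(k+1)e^{-\Gamma_s(\ell,k)}.
\]
Let $W=w_1+\dots+w_\ell$. We always have $\OPT\le W$. Each of these $\ell$ draws is real with probability $p$, so $\EE(\OPT)\ge pW$. Hence
\[
\EE(\OPT-\ALG)\le(s+1)(k+1)e^{-\Gamma_s(\ell,k)}\,\EE(\OPT),
\]
and averaging over the draws proves the first claim.

With known distributions, generate $s=k^2$ samples and run the same algorithm. For $u,y\in[1,k]$, the integrand in \eqref{eq:diff} is at most $k/s$ in absolute value. Thus $\Gamma_s\ge\Gamma_\infty-1$, which proves the second claim. \qed

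\subsection{Proof of Lemma~\ref{lem:shard}}

As in Section~\ref{sec:hard}, we force a rejection among $N=k+1$ arrivals and charge it to an outcome with few later arrivals. In the sample model, we also choose the instance so that this outcome is as likely as possible.

Write $a\gtrsim a'$ if $a\ge(sk)^{-C}a'$, or if $a\ge k^{-C}a'$ when $s=\infty$. Let $M=2N(N+1)^2$, and call $1/M,\dots,(M-1)/M$ the \emph{cuts}. We use the following Poisson instances on $(0,1)$.
\begin{itemize}
\item If $s=\infty$, put $j=0$. The family $\mathcal F$ contains only the constant intensity $y^*$.
\item If $s<\infty$, put $j=\lfloor sy^*\rfloor$. The family $\mathcal F$ contains all intensities that are constant on each side of some cut, with mass in $\{0,p,\dots,(N+j)p\}$ on each side.
\end{itemize}
Fix a gambler. We pool the $s$ sample processes, from which the separate copies are recovered by independent uniform labels.

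\medskip\noindent\textbf{Step 1: a forced rejection.}
Consider a reference experiment $\mathbb Q$ with $N$ real values and $j$ sample points, all independent and uniform on $(0,1)$. Define the \emph{weight} of an interval as its number of sample points divided by $s$. If $s=\infty$, define it as $y^*$ times the length.

The real values divide $(0,1)$ into $N+1$ gaps. Their weights are exchangeable and sum to at most $y^*$. Every finite sequence has a cyclic rotation in which no suffix has average above the overall average. Hence, with probability at least $1/(N+1)$, the last $h$ gaps weigh at most $y^*h/(N+1)$ for every $h$. Some gap has length at most $1/M$ with probability at most $N(N+1)/M$. So, with probability at least $1/(2N+2)$, the weight bounds hold and all gaps are longer than $1/M$.

On this event, the gambler rejects some real value, say the $i$-th smallest. Let $\theta$ be the first cut at or above it. This cut lies below the next real value, if there is one. Let $m$ be the number of sample points in $(0,\theta]$, and put $r=N-i$ and $m'=j-m$. The weight $z$ of $(\theta,1)$ is determined by $(\theta,m)$ and satisfies
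\begin{equation}\label{eq:z}
z\le y^*\,\frac{r+1}{k+2}.
\end{equation}

For a triple $(\theta,i,m)$, define two kinds of events.
\begin{itemize}
\item $\mathcal E_h$: there are $i$ real values and $m$ sample points in $(0,\theta]$, and $h$ real values and $m'$ sample points in $(\theta,1)$.
\item $\mathcal R$: the largest real value in $(0,\theta]$ is rejected, and it exceeds the preceding real value (or $0$, if there is none) by at least $1/M$.
\end{itemize}
There are at most $MN(j+1)$ triples. We can therefore fix one that satisfies \eqref{eq:z} and has $\mathbb Q(\mathcal E_r\cap\mathcal R)\gtrsim1$.

\medskip\noindent\textbf{Step 2: the choice of instance.}
Let $r'=\min\{r,\ell-1\}$. On $\mathcal E_{r'}\cap\mathcal R$, the rejected value is among the $\ell$ largest and exceeds the $(\ell+1)$-th largest by at least $1/M$. Thus $\OPT-\ALG\ge1/M$.

Let $\PP$ be the law of any instance whose intensity is constant on each side of $\theta$. Given the counts, the points on each side are independent and uniform, under both $\PP$ and $\mathbb Q$. The event $\mathcal R$ does not depend on the real values above $\theta$. Hence $\PP(\mathcal R\mid\mathcal E_{r'})=\mathbb Q(\mathcal R\mid\mathcal E_r)$ whenever $\PP(\mathcal E_{r'})>0$, and
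\begin{equation}\label{eq:transfer}
\EE(\OPT-\ALG)\gtrsim\frac{\PP(\mathcal E_{r'})}{\mathbb Q(\mathcal E_r)}.
\end{equation}
We claim that some member of $\mathcal F$ satisfies
\begin{equation}\label{eq:ratio}
\frac{\PP(\mathcal E_{r'})}{\mathbb Q(\mathcal E_r)}\gtrsim e^{-\Gamma_s(\ell,k)}\prod_{t=\ell}^rg_s(t,z),
\end{equation}
where the product is $1$ if $r<\ell$.

If $s=\infty$, then $\mathbb Q$ is $\PP$ conditioned on having $N$ points. The ratio equals
\[
e^{-y^*}\frac{(y^*)^N}{N!}\prod_{t=\ell}^r\frac tz.
\]
By Stirling's formula, the factor before the product is $\gtrsim e^{-I_\infty(k,y^*)}$, which gives \eqref{eq:ratio}.

If $s<\infty$, take mass $p(i+m)$ below $\theta$ and mass $p(r'+m')$ above it. Write $\pi(u,h)=\binom{u+h}{u}p^u(1-p)^h$. The total numbers of real and sample points on the two sides are Poisson with means $i+m$ and $r'+m'$. They equal their means with probability $\gtrsim1$, and each point is independently real with probability $p$. Hence
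\[
\PP(\mathcal E_{r'})\gtrsim\pi(i,m)\,\pi(r',m').
\]
Under $\mathbb Q$, conditioning on the total number of points below $\theta$ gives
\[
\mathbb Q(\mathcal E_r)\le\binom{i+m}{i}\binom{r+m'}{r}\Big/\binom{N+j}{N}=\frac{\pi(i,m)\,\pi(r,m')}{\pi(N,j)}.
\]
Now $\pi(t-1,m')/\pi(t,m')=g_s(t,z)$. Moreover, the standard lower bound on a binomial probability and \eqref{eq:KL} give
\[
\pi(N,j)\ge p\,\pi(k,j)\ge\frac{p\,e^{-I_s(k,j/s)}}{k+j+1}\gtrsim e^{-\Gamma_s(\ell,k)}.
\]
These estimates prove \eqref{eq:ratio}.

\medskip\noindent\textbf{Step 3: the product is at least $1/(ek)$.}
We may assume that $\ell\le r\le k$. Put $\lambda=r/k$. By \eqref{eq:z}, $z\le(1+1/r)\lambda y^*$, and so
\[
g_s(t,z)\ge\frac{g_s(t/\lambda,y^*)}{1+1/r}.
\]
There are at most $r$ factors, and $g_s$ increases in its first argument. Therefore
\begin{align*}
\sum_{t=\ell}^r\ln g_s(t,z)&\ge-1+\ln g_s(\ell/\lambda,y^*)+\int_\ell^r\ln g_s(t/\lambda,y^*)\,\mathrm dt\\
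&\ge-1-\ln k+\lambda\big(I_s(k,y^*)-I_s(\ell/\lambda,y^*)\big).
\end{align*}
The last term is nonnegative, because $\ell/\lambda\in[\ell,k]$ and the convex function $I_s(\cdot,y^*)$ takes equal values at $\ell$ and $k$.

Combining this with \eqref{eq:transfer}, \eqref{eq:ratio} and Lemma~\ref{lem:discrete} completes the proof. \qed

\section{Conclusion and Final Remarks}

We showed that the best of $k$ choices loses a $\Theta(k^{-3/(2e)}e^{-k/e})$ fraction of the prophet's value in the worst case. Both bounds arise from the same polytope of arrival patterns. It describes how the staircase can run out of choices, and it supplies the patterns on which any gambler must make a costly rejection. For the $\ell$-out-of-$k$ problem, we determined the optimal loss up to a polynomial factor, with known distributions and with any number of samples.

These results concern rates. They do not give the exact ratio for a fixed $k\ge2$, and they do not improve the numerical bounds for $k=2$. It would be interesting to know whether $k^{3/(2e)}e^{k/e}\varepsilon_\infty(1,k)$ converges.

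Theorem~\ref{thm:samples} is informative only when $\Gamma_s(\ell,k)$ is large compared with its logarithmic error term. A natural next step is to find the exact polynomial factor in the sample model, and to decide whether comparison-based algorithms attain it.

\begin{thebibliography}{99}
\small
\bibitem[Abdi et~al.(2026)]{ABHHMS26} H.~Abdi, K.~Banihashem, M.~Hajiaghayi, Z.~Huang, D.~Mittal and S.~Singla. As easy as rank one: Optimal algorithms for matroid secretary and single-sample matroid prophet. arXiv:2611.08869, 2026.
\bibitem[Addario-Berry and Ford(2013)]{ABF13} L.~Addario-Berry and K.~Ford. Poisson--Dirichlet branching random walks. \emph{Ann. Appl. Probab.} 23, 2013.
\bibitem[Assaf et~al.(2002)]{AGS02} D.~Assaf, L.~Goldstein and E.~Samuel-Cahn. Ratio prophet inequalities when the mortal has several choices. \emph{Ann. Appl. Probab.} 12, 2002.
\bibitem[Assaf and Samuel-Cahn(2000)]{ASC00} D.~Assaf and E.~Samuel-Cahn. Simple ratio prophet inequalities for a mortal with multiple choices. \emph{J. Appl. Probab.} 37, 2000.
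\bibitem[Azar et~al.(2014)]{AKW14} P.~Azar, R.~Kleinberg and S.~M. Weinberg. Prophet inequalities with limited information. \emph{SODA}, 2014.
\bibitem[Bramson(1978)]{Bra78} M.~Bramson. Maximal displacement of branching Brownian motion. \emph{Comm. Pure Appl. Math.} 31, 1978.
\bibitem[Correa et~al.(2025)]{CPPZ25} J.~Correa, S.~Perez-Salazar, D.~Pizarro and B.~Ziliotto. Residual prophet inequalities. \emph{EC}, 2025; full version on arXiv, July 2025.
\bibitem[Ezra et~al.(2018)]{EFN18} T.~Ezra, M.~Feldman and I.~Nehama. Prophets and secretaries with overbooking. \emph{EC}, 2018.
\bibitem[Gilbert and Mosteller(1966)]{GM66} J.~Gilbert and F.~Mosteller. Recognizing the maximum of a sequence. \emph{J. Amer. Statist. Assoc.} 61, 1966.
\bibitem[Harb(2025)]{Harb25} E.~Harb. New prophet inequalities via Poissonization and sharding. \emph{SODA}, 2025.
\bibitem[Har-Peled et~al.(2024)]{HHL24} S.~Har-Peled, E.~Harb and V.~Livanos. Oracle-augmented prophet inequalities. \emph{ICALP}, 2024.
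\bibitem[Krengel and Sucheston(1977)]{KS77} U.~Krengel and L.~Sucheston. Semiamarts and finite values. \emph{Bull. Amer. Math. Soc.} 83, 1977.
\bibitem[Matsui and Ano(2016)]{MA16} T.~Matsui and K.~Ano. Lower bounds for Bruss' odds problem with multiple stoppings. \emph{Math. Oper. Res.} 41, 2016.
\bibitem[Roberts(2013)]{Rob13} M.~Roberts. A simple path to asymptotics for the frontier of a branching Brownian motion. \emph{Ann. Probab.} 41, 2013.
\bibitem[Rubinstein et~al.(2020)]{RWW20} A.~Rubinstein, J.~Z. Wang and S.~M. Weinberg. Optimal single-choice prophet inequalities from samples. \emph{ITCS}, 2020.
\bibitem[Samuel-Cahn(1984)]{SC84} E.~Samuel-Cahn. Comparison of threshold stop rules and maximum for independent nonnegative random variables. \emph{Ann. Probab.} 12, 1984.
\bibitem[Stanley and Pitman(2002)]{PS02} R.~Stanley and J.~Pitman. A polytope related to empirical distributions, plane trees, parking functions, and the associahedron. \emph{Discrete Comput. Geom.} 27, 2002.
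\end{thebibliography}

\end{document}
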